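# The compressible Oldroyd-B model in critical spaces, uniformly up to the Maxwell and Newtonian endpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data global well-posedness for the compressible Oldroyd-B system on $\mathbb R^d$, $d\ge2$, with constants independent of the coupling parameter $\omega\in[0,1]$ and of the relaxation time in any bounded range. For each $\omega<1$ our space is the critical space of Zi's theorem. At $\omega=1$ there is no solvent viscosity, and global solutions were known only for analytic data. We obtain them at the hyperbolic critical regularity $\dot B^{d/2+1}_{2,1}$. We also justify the limit $\omega\to1$ and, for $d\ge3$, the Newtonian limit with a global-in-time rate.

## 1. Introduction

Let $D_t=\partial_t+u\cdot\nabla$, $(\nabla u)_{ik}=\partial_ku_i$ and $\mathsf Du=\frac12(\nabla u+\nabla u^T)$. We study

$$
\begin{cases}
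\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho D_tu+\nabla p(\rho)=\nu\operatorname{div}(2\eta(\rho)\mathsf Du)+\operatorname{div}\tau,\\
\varepsilon^2\big(D_t\tau+g(\tau,\nabla u)\big)+\tau=2\omega\,\eta(\rho)\mathsf Du,
\end{cases}\qquad \nu:=1-\omega. \tag{1.1}
$$

Here $\tau$ is symmetric and $\varepsilon^2$ is the relaxation time. The functions $p,\eta$ are smooth, with $p'(1)=\eta(1)=1$. For arbitrary real constants $c_1,c_2,c_3$,

$$-g(\tau,L)=c_1(L\tau+\tau L^T)+c_2(L^T\tau+\tau L)+c_3(\operatorname{tr}L)\tau .$$

The system of Zi [15] is the case $\eta\equiv1$, $(c_1,c_2,c_3)=(\frac{\alpha+1}2,\frac{\alpha-1}2,0)$, $\varepsilon^2=\mathrm{Re}\,\mathrm{We}$, written in the variables $(\mathrm{Re}\,t,\mathrm{Re}\,x,\tau/\mathrm{Re})$. The upper-convected Maxwell system of Guan and Hu [6] is the case $\omega=1$, $\eta(\rho)=\rho$, $(c_1,c_2,c_3)=(1,0,-1)$.

### Previous results

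*Positive solvent viscosity.* Following Danchin's work [4] on the Navier–Stokes equations, Fang and Zi [5] obtained small global solutions in critical spaces for small $\omega$. Zi [15] allowed any fixed $\omega\in(0,1)$, for data small in

$$(\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1})\times\dot B^{d/2-1}_{2,1}\times\dot B^{d/2}_{2,1},$$

with constants depending on $\omega$, Re and We. Zhou, Zhu and Zi [14] proved global existence and decay in $H^2(\mathbb R^3)$. Zhai and Chen [13] treated the variant without stress damping. All these results rely on a fixed $\nu>0$.

*Zero solvent viscosity.* When $\omega=1$, the usual energy estimates lose a derivative. Pan [9] constructed global solutions for small analytic data in dimensions 2 and 3, noting that no structure had been found to overcome this loss at finite regularity. For their model in $\mathbb R^3$, Guan and Hu [6] obtained estimates uniform in $\varepsilon$ and the Newtonian limit with rate $O(\varepsilon)$, again for analytic data. At finite regularity, Boyaval [2] proved local well-posedness for a symmetric hyperbolic formulation of the upper-convected model, and Wang, Boyaval and Hu [12] proved global results in one dimension.

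### New results

Let $f_j=\Delta_jf$ be the homogeneous dyadic blocks, and let $\|\cdot\|$ be the $L^2$ norm. For a weight $m=m(\lambda)$ put

$$\|f\|_{[m]}=\sum_{j\in\mathbb Z}2^{jd/2}m(2^j)\|f_j\|,\qquad \|f\|_s=\|f\|_{[\lambda^s]} .$$

Thus $\|\cdot\|_s$ is the norm of $\mathcal B^s:=\dot B^{d/2+s}_{2,1}$. As usual, $f=\sum f_j$, and $\tilde L^q$ means that the time norm is taken before the sum in $j$. Define

$$n(\lambda)=\frac{\lambda}{1+\nu\lambda^2},\qquad n_\varepsilon(\lambda)=n(\varepsilon\lambda),$$

and, with $a=\rho-1$,

$$\|(a,u,\tau)\|_{\mathcal X}=\|(a,u)\|_{-1}+\|(a,\varepsilon^2\tau)\|_0+\|(a,\varepsilon u,\varepsilon^2\tau)\|_{[n_\varepsilon]} .$$

**Theorem 1.** *Let $d\ge2$ and $\bar\varepsilon\ge1$. There are $c_0,C>0$, depending only on $d,p,\eta,c_1,c_2,c_3,\bar\varepsilon$, with the following property. If $\omega\in[0,1]$, $\varepsilon\in(0,\bar\varepsilon]$ and*

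$$X_0:=\|(a_0,u_0,\tau_0)\|_{\mathcal X}\le c_0,$$

*then (1.1) has a global solution with $(a,u,\tau)\in C([0,\infty);\mathcal X)$ and*

$$\|(a,u,\tau)\|_{\tilde L^\infty\mathcal X}+\int_0^\infty\Big(\|a\|_{[\min(1,\lambda)+n_\varepsilon]}+\|u\|_1+\|\tau\|_{[1+n_\varepsilon]}\Big)dt\le CX_0. \tag{1.2}$$

*On each $[0,T]$ it is the only solution in $C([0,T];\mathcal X)$ with $\rho>0$ and $u\in L^1(0,T;\mathcal B^1)$.*

**Theorem 2.** *After decreasing $c_0$, the following hold.*

*(a) Fix $\varepsilon$ and data satisfying $X_0\le c_0$ for $\omega=1$. Then Theorem 1 applies for every $\omega$. As $\omega\to1$, the solutions converge in $L^2_{loc}([0,\infty)\times\mathbb R^d)$ to the solution with $\omega=1$.*

*(b) Let $d\ge3$ and let $(\rho,u,\tau)$ be any solution from Theorem 1. Let $(\rho^*,u^*)$ be the global solution of the Navier–Stokes system, that is, (1.1) with $\omega=0$ and $\tau=0$, with data $(\rho_0,\ u_0+\varepsilon^2\rho_0^{-1}\operatorname{div}\tau_0)$. Then*

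$$\|\rho-\rho^*\|_{L^\infty(\mathbb R_+;\mathcal B^{-2}\cap\mathcal B^{-1})}+\|u-u^*\|_{L^1(\mathbb R_+;\mathcal B^0)}\le C\varepsilon X_0 .$$

These theorems improve the earlier ones in three ways.

1. **Zi's theorem becomes uniform.** For $\nu>0$ we have $n_\varepsilon\le\nu^{-1/2}$ and $\varepsilon n_\varepsilon\le(\nu\lambda)^{-1}$. So $\mathcal X$ is exactly Zi's space, and
$$X_0\le\|a_0\|_{-1}+2\nu^{-1/2}\|(a_0,\varepsilon^2\tau_0)\|_0+2\nu^{-1}\|u_0\|_{-1}.$$
Hence Theorem 1 contains the main theorem of [15]. The condition $X_0\le c_0$ itself does not degenerate as $\nu\to0$.

2. **Analyticity is removed at $\omega=1$.** Here $n_\varepsilon=\varepsilon\lambda$, so smallness in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ suffices. For $d\ge3$ this includes all data small in $H^s$, $s>d/2+1$. The models of both [9] and [6] are covered.

3. **The Newtonian limit needs no extra regularity.** We obtain the rate $O(\varepsilon)$ of [6], in a weaker norm, for critical data and uniformly in $\omega$. The initial stress may have size comparable to $\varepsilon^{-2}$.

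We do not consider $L^p$-based spaces or the limit $\varepsilon\to\infty$.

*Remark.* The velocity weight is optimal for the linearized version of (1.2). Take $\varepsilon=1$, $a_0=0$, $\tau_0=0$ and $\operatorname{div}u_0=0$. Then $\hat u=y\,\hat u_0$, where, with $\lambda=|\xi|$,

$$y''+(1+\nu\lambda^2)y'+\lambda^2y=0,\qquad y(0)=1,\quad y'(0)=-\nu\lambda^2.$$

One has $|y|\le1$ and $\int_0^\infty y^2dt=\frac{1+\lambda^2}{2\lambda^2(1+\nu\lambda^2)}$. Therefore $\int_0^\infty\|u\|_1dt\gtrsim\|u_0\|_{[1/\lambda+n]}$.

**Method.** The acoustic matrix of (1.1) is in general not symmetric. However, its antisymmetric part only couples longitudinal to transverse waves, and these have different speeds. This yields an explicit symmetrizer (Section 3). We use it at frequencies $1\ll\lambda\lesssim1/\nu$, with coefficients truncated at frequency $\nu^{-1/2}$.

Symbolic symmetrizers are a classical tool; see [8]. We also use cross terms as in [4, 10], effective unknowns in the spirit of [3, 7], and the pressure and total force as unknowns, as in [13].

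## 2. Preliminaries

Implicit constants have the dependence stated in Theorem 1. Let $\Lambda=|D|$, $\theta=\xi/|\xi|$, $Q=\theta\theta^T$ and $P=I-Q$. We identify Fourier multipliers with their symbols. Put

$$\mathcal L=-\Delta-\nabla\operatorname{div}=\Lambda^2(P+2Q).$$

### Standard estimates

We use the following product, commutator and composition estimates, and their $\tilde L^q$ versions [1, Chapter 2]:

$$\|f\|_{L^\infty}\lesssim\|f\|_0,\qquad\|ff'\|_{s+s'}\lesssim\|f\|_s\|f'\|_{s'}\quad(s,s'\le0,\ s+s'>-d), \tag{2.1}$$

$$\sum_j2^{j(d/2+s)}\|[\Delta_j,b]f\|\lesssim\|b\|_1\|f\|_{s-1}\quad(-d<s\le1). \tag{2.2}$$

If $h$ is smooth, $h(0)=0$, and $f,f'$ are bounded in $\mathcal B^0$, then

$$\|h(f)\|_1\lesssim\|f\|_1,\qquad\|h(f)-h(f')\|_s\lesssim\|f-f'\|_s\quad(-d<s\le0). \tag{2.3}$$

Estimate (2.2) is the usual transport commutator estimate, after writing $f$ as a divergence.

Fix a smooth radial $\chi_0$, equal to 1 for $|\xi|\le1$ and to 0 for $|\xi|\ge2$. Put $f^\flat=\chi_0(\sqrt\nu D)f$ and $f^\sharp=f-f^\flat$. Since $n\approx\min(\lambda,(\nu\lambda)^{-1})$,

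$$\|f^\flat\|_1+\nu^{-1}\|f^\sharp\|_{-1}\approx\|f\|_{[n]}. \tag{2.4}$$

For $\nu=0$ the second term is omitted. Any weight that is a minimum of two powers can be split in the same way, at the frequency where they cross. Apply the first bound in (2.3) to $h$ of the low part, and the second to the remaining difference. This gives

$$\|h(f)\|_{[m]}\lesssim\|f\|_{[m]}\qquad\text{for } m=\lambda^{-1},\ 1,\ n_\varepsilon,\ \min(1,\lambda). \tag{2.5}$$

### Reformulation

By (2.5), we may replace $a$ by $\pi=p(\rho)-p(1)$. Define functions $\kappa_i(\pi)$, vanishing at $0$, by

$$1+\kappa_1=\rho p'(\rho),\qquad1+\kappa_2=1/\rho,\qquad1+\kappa_3=\eta(\rho).$$

We extend them from a neighbourhood of $0$ to functions in $C_c^\infty(\mathbb R)$.

Until Section 7 we use the rescaled unknowns $(\pi,\varepsilon u,\varepsilon^2\tau)(\varepsilon^2t,\varepsilon x)$, again denoted $U=(\pi,u,\tau)$. With $\sigma=\tau-\varepsilon^2\pi I$, they satisfy

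$$
\begin{cases}
D_t\pi+(1+\kappa_1)\operatorname{div}u=0,\\
D_tu+\nu\mathcal Lu-(1+\kappa_2)\operatorname{div}\sigma=\nu\mathcal V(\pi)u,\\
D_t\tau+\tau-2\omega(1+\kappa_3)\mathsf Du+g(\tau,\nabla u)=0,
\end{cases}\tag{2.6}
$$

where $\mathcal V(\pi)u=-\kappa_2\mathcal Lu+2(1+\kappa_2)\operatorname{div}(\kappa_3\mathsf Du)$.

Set $\mu=1+\nu\lambda$, $\beta=1+\nu\lambda^2$, and

$$
\begin{aligned}
N_\lambda(U)&=(\varepsilon/\lambda+1+n)\|\pi\|+(1/\lambda+n)\|u\|+(1+n)\|\tau\|,\\
G_\lambda(U)&=\varepsilon\min(\varepsilon,\lambda)(1+n)\|\pi\|+\lambda\|u\|+(1+n)\|\tau\|+\mu^{-1}\|\operatorname{div}\sigma\|.
\end{aligned}
$$

Let $\mathcal N=\sum_j2^{jd/2}N_{2^j}(U_j)$ and $\mathcal G=\sum_j2^{jd/2}G_{2^j}(U_j)$. For all our weights, $\|f(\varepsilon\,\cdot)\|_{[m]}\approx\|f\|_{[m(\varepsilon\,\cdot)]}$. Hence $\mathcal N(0)\approx X_0$. Since $n_\varepsilon\le\bar\varepsilon\lambda$, estimate (1.2) follows from

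$$X(T):=\sum_j2^{jd/2}\sup_{[0,T]}N_{2^j}(U_j)+\int_0^T\mathcal G\,dt\lesssim X_0\quad\text{for all }T. \tag{2.7}$$

## 3. The symmetrizer

Regard $\zeta=(\kappa_1,\kappa_2,\kappa_3,S)$, with $S$ a symmetric matrix, as a parameter. Define the acoustic matrix by

$$A(\zeta,\theta)y=\omega(1+\kappa_3)(y+Qy)+\varepsilon^2(1+\kappa_1)Qy-g(S,y\theta^T)\theta .$$

Its value at $\zeta=0$ is $A_0=\omega P+(2\omega+\varepsilon^2)Q$.

**Lemma 3.** *There is $\delta_0>0$ such that, for $\omega\in[\frac12,1]$, $\varepsilon\in[0,\bar\varepsilon]$ and $|\zeta|\le\delta_0$, there is a real matrix $H(\zeta,\theta)$, even in $\theta$, for which $H$ and $HA$ are symmetric and $H(0,\theta)=I$. The matrices $H$ and $A^{-1}$ are smooth in $(\zeta,\theta)$, with bounds uniform in $\omega$ and $\varepsilon$.*

*Proof.* We have

$$-g(S,y\theta^T)\theta=c_1(\theta\cdot S\theta)y+c_2Sy+(c_1+c_3)(\theta\cdot y)S\theta+c_2(S\theta\cdot y)\theta .$$

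Put $\mathbf b=PS\theta$. In the splitting $\mathbb R\theta\oplus\theta^\perp$,

$$A=\begin{pmatrix}A_{11}&\ell_1\mathbf b^T\\ \ell_2\mathbf b&B\end{pmatrix},\qquad\ell_1=2c_2,\quad\ell_2=c_1+c_2+c_3,$$

where $B=(\omega(1+\kappa_3)+c_1\theta\cdot S\theta)P+c_2PSP$ is symmetric.

Suppose first that $\ell_2\ne0$. Set

$$k=\frac{\ell_1-\ell_2}{\omega+\varepsilon^2},\qquad B'=\frac{\ell_1P+k(B-A_{11}P)}{\ell_2},\qquad H=\begin{pmatrix}1&k\mathbf b^T\\k\mathbf b&B'\end{pmatrix}.$$

The lower left block of $HA$ is $kA_{11}\mathbf b+\ell_2B'\mathbf b=\ell_1\mathbf b+kB\mathbf b$. This is the transpose of the upper right block. The lower right block $k\ell_1\mathbf b\mathbf b^T+B'B$ is symmetric, because $B'$ is a polynomial in $B$. At $\zeta=0$ we have $\mathbf b=0$ and $B-A_{11}P=-(\omega+\varepsilon^2)P$, so $H=I$. Smoothness is clear from the formula $H=Q+k(\theta\mathbf b^T+\mathbf b\theta^T)+B'$.

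If $\ell_2=0\ne\ell_1$, apply this construction to $A^T$. It gives $\tilde H$ with $\tilde HA^T=A\tilde H$, and we take $H=\tilde H^{-1}$. If $\ell_1=\ell_2=0$, take $H=I$.

All bounds are uniform because $\omega+\varepsilon^2\ge\frac12$ and $A_0\ge\frac12I$. ∎

## 4. The estimate for one dyadic block

We will choose $M\ge1$, then $K\ge2M$, and finally a small $\delta>0$. A frequency $\lambda$ belongs to

- the *low zone* if $\lambda\le K$;
- the *wave zone* if $\lambda>K$ and $\nu\lambda\le M$;
- the *parabolic zone* if $\lambda>K$ and $\nu\lambda>M$.

In the wave zone $\nu\le\frac12$, so Lemma 3 applies.

Let $\mathcal H$ be the space of real $L^2$ functions with spectrum in a fixed symmetric measurable subset of $\{\lambda/2\le|\xi|\le4\lambda\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. Let $v\in L^1(0,T;W^{1,\infty})$ and let $\zeta(t,x)$ be Lipschitz, with

$$\sup_t\|\zeta\|_{W^{1,\infty}}\le\delta,\qquad\int_0^TV\,dt\le\delta,\qquad V:=\|\nabla v\|_{L^\infty}+\|(\partial_t+v\cdot\nabla)\zeta\|_{L^\infty}. \tag{4.1}$$

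In the wave zone put $\mathcal D=\partial_t+v\cdot\nabla$. In the other two zones put $\mathcal D=\Pi(\partial_t+v\cdot\nabla)$ and **require $\zeta=0$**.

**Proposition 4.** *For suitable $M,K,\delta$, every solution $U\in W^{1,1}(0,T;\mathcal H)$ of*

$$
\begin{cases}
\mathcal D\pi+(1+\kappa_1)\operatorname{div}u=f_1,\\
\mathcal Du+\nu\mathcal Lu-(1+\kappa_2)\operatorname{div}\sigma=f_2,\\
\mathcal D\tau+\tau-2\omega(1+\kappa_3)\mathsf Du+g(S,\nabla u)=f_3
\end{cases}\tag{4.2}
$$

*satisfies, uniformly in $\lambda,\omega,\varepsilon,T$,*

$$\sup_{[0,T]}N_\lambda(U)+\int_0^TG_\lambda(U)\,dt\lesssim N_\lambda(U(0))+\int_0^TN_\lambda(f)\,dt.$$

In this section $|\cdot|_q$ denotes the norm of $L^q(0,T;L^2)$.

### 4.1. Calculus on a block

Fix a real even $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to 1 on $\{\frac12\le|\xi|\le4\}$. For a smooth matrix symbol $b(\zeta,\xi)$, homogeneous of degree $k$ in $\xi$, define

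$$T_bf(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\,b(\zeta(t,x),\xi)\,\chi(\xi/\lambda)\hat f(\xi)\,d\xi .$$

All our symbols satisfy $b(\zeta,-\xi)=\overline{b(\zeta,\xi)}$, so $T_b$ preserves real functions. When a Fourier multiplier is applied to an equation, it is understood as the corresponding $T_b$.

**Lemma 5.** *As operators on $L^2$,*

$$\|T_b\|\lesssim\lambda^k,\qquad\|T_b-T_{b(0,\cdot)}\|\lesssim\delta\lambda^k,\qquad\|T_b^*-T_{b^*}\|\lesssim\delta\lambda^{k-1}.$$

*For $f$ with values in $\mathcal H$ and $b'$ of degree $k'$,*

$$\|T_bT_{b'}f-T_{bb'}f\|\lesssim\delta\lambda^{k+k'-1}\|f\|,\qquad\|\mathcal DT_bf-T_b\mathcal Df\|\lesssim\lambda^kV\|f\|.$$

*Proof.* The kernel of $T_b$ is $\mathsf k(\zeta(x),x-y)$, where

$$|\partial_\zeta^i\nabla_z^l\mathsf k(\zeta,z)|\lesssim\lambda^{d+k+l}(1+\lambda|z|)^{-d-2}\qquad(i,l\le1).$$

Young's inequality gives the first two bounds.

In the kernels of $T_b^*$ and $T_bT_{b'}$, replace $\zeta(y)$ by $\zeta(x)$, using $|\zeta(x)-\zeta(y)|\le\delta|x-y|$. This produces the stated errors. The resulting operators have symbols $b^*\chi$ and $bb'\chi^2$, and $\chi(\xi/\lambda)=1$ on the spectrum of $f$.

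Finally, $[\partial_t+v\cdot\nabla,T_b]$ has kernel

$$\partial_\zeta\mathsf k\cdot(\partial_t+v\cdot\nabla)\zeta(x)+(v(x)-v(y))\cdot\nabla_z\mathsf k+\mathsf k\operatorname{div}v(y), \tag{4.3}$$

which gives the last bound in the wave zone. In the other zones $T_b$ commutes with $\Pi$, so the same bound holds. ∎

Integration by parts gives

$$\tfrac d{dt}\langle f,h\rangle=\langle\mathcal Df,h\rangle+\langle f,\mathcal Dh\rangle+O(V\|f\|\|h\|).$$

We integrate inequalities for a quadratic energy $E$ after dividing by $\sqrt E$, regularized in the usual way. In particular, if $\mathcal Df+Bf=F$ and $\langle Bf,f\rangle\ge c\|f\|^2$ with $c\ge0$, then

$$|f|_\infty+c|f|_1\lesssim\|f(0)\|+|F|_1. \tag{4.4}$$

### 4.2. High frequencies

Let $\lambda>K$. No implicit constant in this subsection depends on $K$. Put

$$w=\Lambda^{-1}\operatorname{div}\sigma,\qquad N^*(U)=\|u\|+\mu\|(\pi,\tau)\|,$$

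$$R=N^*(U(0))+\int_0^TN^*(f)\,dt+\delta\sup N^*(U).$$

Since $N_\lambda\approx nN^*$ and $n=\lambda/\beta$, it suffices to prove

$$\sup N^*(U)+\beta|u|_1+\beta\mu^{-1}|w|_1+\mu|\tau|_1+\mu\varepsilon^2|\pi|_1\lesssim R \tag{4.5}$$

and then absorb the last term of $R$. We will use $\mu\le\beta$, $\mu\le2\lambda$ and $\mu^2\le2\beta$.

Define

$$\gamma=\frac2{2+\varepsilon^2+\sqrt{(2+\varepsilon^2)^2-8\nu\varepsilon^2}},\qquad\gamma'=\gamma(1-\gamma\varepsilon^2),\qquad\Gamma=I-\gamma\varepsilon^2Q.$$

Then $(2+\bar\varepsilon^2)^{-1}\le\gamma\le1$ and

$$\gamma(2\omega+\varepsilon^2)+2\nu\gamma'=\gamma(2+\varepsilon^2)-2\nu\varepsilon^2\gamma^2=1. \tag{4.6}$$

If $\nu\le\frac12$, then $\gamma\le(1+\varepsilon^2)^{-1}$, so $\Gamma\ge(1+\bar\varepsilon^2)^{-1}I$.

Let $\mathcal R=\Lambda^{-1}\operatorname{div}$ and $\psi=\pi-\gamma\mathcal Rw$. Let $\iota=\delta$ in the wave zone and $\iota=0$ in the parabolic zone. From (4.2),

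$$\mathcal D\sigma+\sigma=2\omega(1+\kappa_3)\mathsf Du-g(S,\nabla u)+\varepsilon^2\big((1+\kappa_1)\operatorname{div}u-\pi-f_1\big)I+f_3.$$

Apply $\mathcal R$, use Lemma 5, and substitute $\pi=\psi+\gamma\mathcal Rw$. We obtain

$$
\begin{aligned}
\mathcal Du+\nu\mathcal Lu&=(1+\kappa_2)\Lambda w+f_2,\\
\mathcal Dw+\Gamma w+T_A\Lambda u&=F:=-\varepsilon^2\Lambda^{-1}\nabla\psi+F',
\end{aligned}\tag{4.7}
$$

with $\|F'\|\lesssim\|(f_1,f_3)\|+V\|(\pi,\tau)\|+\iota\|u\|$.

**Step 1: the pair $(u,w)$.** We claim that

$$W:=|u|_\infty+\mu|w|_\infty+\beta|u|_1+\beta\mu^{-1}|w|_1\lesssim R+\mu|F|_1. \tag{4.8}$$

*Parabolic zone.* Let $B_0=\omega P+(\omega+\varepsilon^2/2)Q$, so that $B_0\mathcal L=A_0\Lambda^2$. By (4.6),

$$B_1:=\nu\Gamma+B_0=P+(2\gamma)^{-1}Q\ge\tfrac12I.$$

The unknown $y=\nu\Lambda w-B_0u$ satisfies

$$\mathcal Dy+\nu^{-1}B_1(y+B_0u)=\nu\Lambda F-B_0f_2+O(VN^*(U)).$$

Apply (4.4) to $y$ and to $u$, using $\Lambda w=\nu^{-1}(y+B_0u)$:

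$$|y|_\infty+\nu^{-1}|y|_1\lesssim R+\mu|F|_1+\nu^{-1}|u|_1,$$

$$|u|_\infty+\nu\lambda^2|u|_1\lesssim R+\nu^{-1}(|y|_1+|u|_1).$$

These constants do not depend on $M$, and $\nu^{-1}\le M^{-2}\nu\lambda^2$. We fix $M$ large enough to absorb $\nu^{-1}|u|_1$. Since $\mu\approx\nu\lambda$ and $\beta\approx\nu\lambda^2$ here, (4.8) follows.

*Wave zone.* Here $\mu\approx1$ and $\beta\lesssim\lambda$. Put

$$Y^2=\|u\|^2+\|w\|^2,\qquad\mathcal E=(\delta\beta+V)Y^2+Y\|(f_2,F)\|.$$

With $H'=(1+\kappa_2)^{-1}HA$, define

$$E_0=\langle T_{H'}u,u\rangle+\langle T_Hw,w\rangle .$$

For small $\delta$ we have $E_0\approx Y^2$. The symbols $H$ and $H'$ are symmetric, and $\lambda^{-1}\|\mathcal D(u,w)\|\lesssim Y+\|(f_2,F)\|$. Lemma 5 therefore gives

$$
\begin{aligned}
\tfrac12E_0'&=\langle\mathcal Du,T_{H'}u\rangle+\langle\mathcal Dw,T_Hw\rangle+O(\mathcal E)\\
&=-\nu\langle\mathcal Lu,A_0u\rangle-\langle\Gamma w,w\rangle+\langle\Lambda w,T_{HA}u\rangle-\langle T_A\Lambda u,T_Hw\rangle+O(\mathcal E).
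\end{aligned}
$$

By Lemma 5 again, each of the last two inner products equals $\langle T_{|\xi|HA}u,w\rangle+O(\delta Y^2)$. Their leading parts cancel, so no derivative is lost:

$$E_0'\le-c(\nu\lambda^2\|u\|^2+\|w\|^2)+C\mathcal E.$$

The cross term $I_0=\beta\langle u,\Lambda^{-1}w\rangle$ satisfies $|I_0|\lesssim Y^2$ and

$$I_0'=\beta\big(\|w\|^2-\langle A_0u,u\rangle\big)+O(\beta\|u\|\|w\|+\mathcal E).$$

Take $E=E_0+c_*I_0$ if $\nu\lambda^2\le1$, and $E=E_0-c_*I_0$ otherwise. In the first case $E_0$ dissipates a multiple of $\beta\|w\|^2$ and the cross term supplies $\beta\|u\|^2$. In the second case the roles are reversed. Choose $c_*$ small, and then $\delta$ small. By Young's inequality, $E\approx Y^2$ and

$$E'+c\beta E\lesssim VE+\sqrt E\,\|(f_2,F)\|.$$

This proves (4.8).

In both zones we insert the bound for $F'$ and absorb $\iota\mu|u|_1$. The result is

$$W\lesssim R+\mu\varepsilon^2|\psi|_1. \tag{4.9}$$

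**Step 2: the pressure.** In the wave zone let

$$q=i\theta^T\big(\gamma(A-A_0)-\kappa_1I\big)A^{-1},$$

which vanishes at $\zeta=0$. In the parabolic zone let $q=0$. Define

$$\phi=\psi-\gamma'\Lambda^{-1}\mathcal Ru+T_qw,\qquad\text{so that}\qquad\|\phi-\psi\|\lesssim\lambda^{-1}\|u\|+\iota\|w\|.$$

Compute $\mathcal D\phi$ from (4.2), (4.7) and Lemma 5. The symbol acting on $\Lambda u$ is

$$i\theta^T\big(-(1+\kappa_1)I+\gamma A+2\nu\gamma'I\big)-qA=i\theta^T\big(-1+\gamma(2\omega+\varepsilon^2)+2\nu\gamma'\big),$$

which is zero by (4.6). The terms $\gamma\mathcal R\Gamma w$ and $-\gamma'\mathcal Rw$ also cancel. Since $\mathcal R\Lambda^{-1}\nabla=-1$, what remains is

$$\|\mathcal D\phi+\gamma\varepsilon^2\psi\|\lesssim\mu^{-1}\big(N^*(f)+VN^*(U)\big)+\iota\big(\|u\|+\|w\|+\varepsilon^2\|\psi\|\big).$$

Replace $\psi$ by $\phi$ on the left and apply (4.4). Using the bound for $\phi-\psi$, we get

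$$\mu|\phi|_\infty+\mu\varepsilon^2|\psi|_1\lesssim R+(K^{-1}+\delta)W+\delta\mu\varepsilon^2|\psi|_1.$$

Combine this with (4.9), fix $K$ large, and take $\delta$ small. Since $\pi=\psi+\gamma\mathcal Rw$,

$$W+\mu|\pi|_\infty+\mu\varepsilon^2|\pi|_1+\mu|F|_1\lesssim R. \tag{4.10}$$

**Step 3: the stress.** In the parabolic zone, (4.4) gives

$$\mu(|\tau|_\infty+|\tau|_1)\lesssim R+\mu\lambda|u|_1\lesssim R.$$

In the wave zone, the stress equation reads $\mathcal D\tau+\tau=T_J\Lambda u+f_3$ for a symbol $J$ of degree zero. By (4.7), the unknown $\tilde\tau=\tau+T_{JA^{-1}}w$ satisfies

$$\|\mathcal D\tilde\tau+\tilde\tau\|\lesssim\|f_3\|+\|F\|+(1+V)\|w\|+\delta\|u\|.$$

So (4.4) and (4.10) give $|\tau|_\infty+|\tau|_1\lesssim R$. This proves (4.5).

### 4.3. Low frequencies

Let $\lambda\le K$. Constants may now depend on $K$, which has been fixed. Define $z(t)\in\mathcal H$ by the linear ordinary differential equation

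$$\mathcal Dz+z=u,\qquad z(0)=0.$$

In this subsection put

$$N^*(U)=\|u\|+(\varepsilon+\lambda)\|\pi\|+\lambda\|\tau\|\approx\lambda N_\lambda(U),$$

$$R=N^*(U(0))+\int_0^TN^*(f)\,dt+\delta\sup\big(N^*(U)+\lambda\|z\|\big).$$

The tensor $\tau^\circ=\tau-2\omega\mathsf Dz$ solves $\mathcal D\tau^\circ+\tau^\circ=f_3+O(V\lambda\|z\|)$. Hence $\lambda|\tau^\circ|_1\lesssim R$, and

$$\mathcal Du+\mathcal L(\nu u+\omega z)+\varepsilon^2\nabla\pi=F:=f_2+\operatorname{div}\tau^\circ,\qquad|F|_1\lesssim R.$$

Let $Y=\|u\|+\lambda\|z\|+(\varepsilon+\lambda)\|\pi\|$ and $y=Q(u-\omega\mathcal Lz)+2\nabla\pi$. Since $\nu+\omega=1$ and $\mathcal LQ=-2\nabla\operatorname{div}$,

$$\mathcal Dy=-\varepsilon^2\nabla\pi+QF+2\nabla f_1+O(VY).$$

Write $[f,h]=\langle\mathcal Lf,h\rangle$ and $[f]^2=[f,f]$. Define

$$E_1=\varepsilon^2\|\pi\|^2+\|u\|^2+[z]^2,\qquad E_2=-[z,u],\qquad E_3=\tfrac12\big(\|y\|^2+\varepsilon^2\|\pi\|^2\big).$$

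Up to errors bounded by a multiple of $\mathcal E=VY^2+Y(\|F\|+(\varepsilon+\lambda)\|f_1\|)$, we have

$$
\begin{aligned}
E_1'&=-2\nu[u]^2+2\nu[z,u]-2[z]^2\le-[z]^2,\\
E_2'&=-[u]^2+[z,u]+\langle\mathcal Lz,\mathcal L(\nu u+\omega z)+\varepsilon^2\nabla\pi\rangle\\
&\le-\tfrac12[u]^2+\tfrac12\varepsilon^2\|\nabla\pi\|^2+C[z]^2,\\
E_3'&=-2\varepsilon^2\|\nabla\pi\|^2+\omega\varepsilon^2\langle\nabla\pi,\mathcal Lz\rangle\le-\varepsilon^2\|\nabla\pi\|^2+C[z]^2.
\end{aligned}
$$

For small $c_*$, the energy $E=E_1+c_*(E_2+E_3)$ satisfies $E\approx Y^2$ and

$$E'+c\lambda^2\big(\|u\|^2+\|z\|^2+\varepsilon^2\|\pi\|^2\big)\lesssim\mathcal E.$$

The dissipation is at least a constant times $\min(\varepsilon,\lambda)^2Y^2$. Therefore

$$\sup Y+\min(\varepsilon,\lambda)^2\int_0^TY\,dt\lesssim R,\qquad\text{and so}\qquad\varepsilon\lambda\min(\varepsilon,\lambda)|\pi|_1\lesssim R.$$

If $\lambda\le\varepsilon$, this includes $\lambda^2|u|_1\lesssim R$. If $\lambda>\varepsilon$, it gives $\varepsilon^2|\nabla\pi|_1\lesssim R$. In that case we move $\varepsilon^2\nabla\pi$ into $F$ and repeat the computation with the energy $\|u\|^2+[z]^2+c_*E_2$. This energy is dissipated at rate $c\lambda^2$, so again $\lambda^2|u|_1\lesssim R$.

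Finally, (4.4) gives $\lambda(|\tau|_\infty+|\tau|_1)\lesssim R+\lambda^2|u|_1\lesssim R$. Since $\varepsilon\lambda\lesssim\min(\varepsilon,\lambda)$, we also have $\lambda|\operatorname{div}\sigma|_1\lesssim R$. Absorbing the last term of $R$ completes the proof of Proposition 4. ∎

## 5. Global existence

### 5.1. Approximation

First let $\nu>0$. For $k\ge4M/\nu$, let $\Pi_k$ be the Fourier projection onto $\{|\xi|\le k\}$. Write (2.6) as $\partial_tU=\mathcal F(U)$ and solve

$$\partial_tU=\Pi_k\mathcal F(U),\qquad U(0)=\mathbf 1_{\{1/k\le|D|\le k\}}U_0 .$$

This is a locally Lipschitz differential equation in $\Pi_kL^2$.

On its maximal interval, $X(T)$ is finite and continuous. The only point to check is the low-frequency part of $\|(\pi,u)\|_{-1}$ when $d=2$. The first two components of $\mathcal F(U)$ are sums of derivatives of $L^2$ functions and of $L^1$ functions. Their blocks are therefore $O(2^j)$ in $L^2$, locally uniformly in time, which suffices.

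### 5.2. The nonlinear estimate

Assume that $X(T)$ is small. Write $Z=(\pi,\tau)$ and

$$\zeta(Z)=(\kappa_1(\pi),\kappa_2(\pi),\kappa_3(\pi),\tau),\qquad\zeta_\flat=\zeta(Z^\flat),\qquad\zeta_\sharp=\zeta(Z)-\zeta_\flat.$$

By (2.3) and (2.4),

$$\|\zeta_\flat\|_0+\|\zeta_\flat\|_1+\nu^{-1}\|\zeta_\sharp\|_{-1}\lesssim\mathcal N. \tag{5.1}$$

We have $(\Pi_kf)^\flat=f^\flat$. The kernel formula (4.3), applied to $\chi_0(\sqrt\nu D)$, gives

$$\|u\cdot\nabla Z^\flat-(u\cdot\nabla Z)^\flat\|_{L^\infty}\lesssim\|\nabla u\|_{L^\infty}\|Z\|_{L^\infty}.$$

The equations for $Z$ then imply $\|D_t\zeta_\flat\|_{L^\infty}\lesssim\|u\|_1+\|\tau\|_0\le\mathcal G$. Thus $(v,\zeta)=(u,\zeta_\flat)$ satisfies (4.1).

Each block $U_j$ solves (4.2) with $\lambda=2^j$ and $v=u$. We take $\zeta=\zeta_\flat$ in the wave zone and $\zeta=0$ elsewhere. In the wave zone $\Pi_k\Delta_j=\Delta_j$, and in the other zones we include $\Pi_k$ in $\Pi$. Up to this projection, the source $f^{(j)}$ is a linear combination, with bounded coefficients, of three kinds of terms.

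*(i) Transport commutators $[u\cdot\nabla,\Delta_j]U$.* By (2.2) with $s=-1,0,1$ and by (2.4), their total contribution is at most $C\|u\|_1\mathcal N$.

*(ii) The viscous remainder $\nu\Delta_j\mathcal V(\pi)u$.* Since $\nu(1/\lambda+n)\le2/\lambda$, it contributes at most $2\|\mathcal V(\pi)u\|_{-1}\lesssim\|\pi\|_0\|u\|_1$.

*(iii) The terms*

$$\mathcal Q_j(b,h)=\Delta_j(bh)-\mathbf 1_{\rm wave}(2^j)\,b_\flat h_j.$$

Here $b$ is a component of $\zeta(Z)$. In $f_1$ and $f_3$, $h$ is a component of $\nabla u$. In $f_2$, $(b,h)=(\kappa_2,\operatorname{div}\sigma)$.

Write $\|\mathcal Q\|_{[m]}=\sum_j2^{jd/2}m(2^j)\|\mathcal Q_j\|$. By (2.1),

$$\|\mathcal Q\|_{[\lambda^s]}\lesssim(\|b\|_0+\|b_\flat\|_0)\|h\|_s\qquad(s=-1,0). \tag{5.2}$$

In particular $\|\mathcal Q\|_{[n]}\lesssim\nu^{-1}\mathcal N\|h\|_{-1}$.

We also have $\|\mathcal Q\|_{[n]}\lesssim\mathcal N\|h\|_0$. Outside the wave zone this follows from (5.2), because $n\le K$ there. Inside it,

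$$\mathcal Q_j=[\Delta_j,b_\flat]h+\Delta_j(b_\sharp h).$$

Use $n\le\lambda$ and (2.2) for the first term, and $n\le(\nu\lambda)^{-1}$ and (2.1) for the second. This gives the bound $C(\|b_\flat\|_1+\nu^{-1}\|b_\sharp\|_{-1})\|h\|_0$, and (5.1) applies.

Splitting $h$ at frequency $1/\nu$ combines the two bounds into

$$\|\mathcal Q\|_{[n]}\lesssim\mathcal N\|h\|_{[1/\mu]}\lesssim\mathcal N\mathcal G$$

for both choices of $h$. This is where the last term of $G_\lambda$ is needed.

Three weights remain.

- The weight $1$ in $f_1$ and $f_3$ is covered by (5.2).
- The weight $\varepsilon/\lambda$ in $f_1$ is bounded in the wave zone. Elsewhere we use $\varepsilon\|\kappa_1\operatorname{div}u\|_{-1}\lesssim\varepsilon\|\pi\|_{-1}\|u\|_1\le\mathcal N\mathcal G$.
- For the weight $1/\lambda$ in $f_2$, (5.2) gives $C(\|\pi\|_0\|\tau\|_0+\varepsilon^2\|\pi\|_0^2)$. This is at most $C\mathcal N\mathcal G$ by Cauchy–Schwarz, since $\varepsilon^2\le(1+\varepsilon/\lambda)\,\varepsilon\min(\varepsilon,\lambda)$.

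We have shown that $\sum_j2^{jd/2}N_{2^j}(f^{(j)})\lesssim\mathcal N\mathcal G$. Proposition 4 now yields

$$X(T)\le CX_0+CX(T)^2$$

as long as $X(T)$ is below a fixed constant. For small $c_0$, continuity gives (2.7) on the whole maximal interval. Then $\|U\|_{L^\infty}\le C_k$, so $\|\partial_tU\|\le C_k\|U\|$, and the approximate solution is global.

### 5.3. Passage to the limit

Call these solutions $U^k$. If $\nu=0$, construct $U^k$ with $\nu_k=4M/k$ and $\omega_k=1-\nu_k$. This is allowed because $X_0$ is nonincreasing in $\nu$.

On any $[0,T]$, estimate (2.7) and the equations give uniform bounds for

- $Z^k$ in $L^\infty\mathcal B^0$;
- $u^k$ in $L^\infty\mathcal B^{-1}\cap L^1\mathcal B^1\subset L^2\mathcal B^0$;
- $\partial_t\pi^k$ and $\partial_t\tau^k+\tau^k$ in $L^2\mathcal B^{-1}$;
- $\partial_tu^k$ in $L^1\mathcal B^{-1}$.

We have $\mathcal B^{-1}\subset L^d\subset L^2_{loc}$. By the Aubin–Lions–Simon lemma [11, Corollary 4], along a subsequence,

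$$Z^k\to Z\ \text{ in }C([0,T];L^2_{loc}),\qquad u^k\to u\ \text{ in }L^2L^2_{loc}\cap L^1H^1_{loc}.$$

Moreover, $Z^k$ is uniformly bounded, $\nabla Z^k$ converges weak-$*$ in $L^\infty L^2_{loc}$, and $\nabla u^k$ converges weakly in $L^2L^2_{loc}$. This suffices to pass to the limit in every product. For the viscous term we first write $\kappa_2\operatorname{div}F=\operatorname{div}(\kappa_2F)-F\nabla\kappa_2$. The projection error $(1-\Pi_k)\mathcal F(U^k)$ is $O(1/k)$ in $L^1H^{-1}$.

So $U$ solves (2.6) with data $U_0$. The functions $\pi$, $u$ and $\tau-e^{-t}\tau_0$ lie in $L^\infty(0,T;L^d)$, so $U=\sum_jU_j$. Weak lower semicontinuity for each block and Fatou's lemma give (2.7).

By the equations, each $U_j$ is continuous in time with values in $L^2$. The series in (2.7) converges uniformly in time, so the solution is continuous in $\mathcal X$. This proves the existence part of Theorem 1.

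## 6. Uniqueness and the limit $\omega\to1$

Let $U$ be the solution just constructed and $U'$ another solution in the stated class. It is enough to show that if they agree at one time, taken to be $0$, then they agree for a short time afterwards. On a short interval $\|Z'\|_0$ stays small, so $U'$ also solves (2.6). Put $\bar U=U'-U$. Constants denoted $C'$ may depend on the parameters and on both solutions.

**The case $\nu=0$.** Both solutions are bounded in $\mathcal B^0\cap\mathcal B^1$. For $2^j>K$, the block $\bar U_j$ solves (4.2) with $v=u$ and $\zeta=\zeta(Z)$. These coefficients satisfy (4.1), by (2.6) and (2.7).

The source consists of commutators $[\Delta_j,b]\nabla\bar U$, with $b$ a component of $(u,\zeta(Z))$, and of blocks of products of $(\bar u,\zeta(Z')-\zeta(Z))$ with $\nabla U'$. By (2.1)–(2.3),

$$\sum_{2^j>K}2^{jd/2}\|f^{(j)}\|\le C'\|\bar U\|_0 .$$

At these frequencies $N_\lambda\approx\lambda\|\cdot\|$, so Proposition 4 gives $\|\bar U_j(t)\|\lesssim\int_0^t\|f^{(j)}\|$.

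At the remaining frequencies, the equations and (2.1) directly give

$$\sum_{2^j\le K}2^{jd/2}\|\partial_t\bar U_j\|\le C'\|\bar U\|_0 .$$

Hence $\|\bar U(t)\|_0\le C'\int_0^t\|\bar U\|_0$, and $\bar U=0$.

**The case $\nu>0$.** We follow the logarithmic argument used for the Navier–Stokes equations in [1, Chapter 10]. Let $\mathcal B^s_\infty=\dot B^{d/2+s}_{2,\infty}$. For $d\ge2$, multiplication is continuous on the following spaces and on their $\tilde L^q$ versions [1, Theorems 2.47 and 2.52]:

$$\mathcal B^0\times\mathcal B^s_\infty\to\mathcal B^s_\infty\quad(s=-2,-1),\qquad\mathcal B^{-1}\times\mathcal B^{-1}\to\mathcal B^{-2}_\infty. \tag{6.1}$$

The equations show that $\bar Z\in C([0,T];\mathcal B^{-1})$ and

$$\|(\partial_t+u\cdot\nabla)\bar Z\|_{-1}\le C'\big(\|\bar u\|_0+(1+\|u'\|_1)\|\bar Z\|_{-1}\big).$$

Blockwise energy estimates, (2.2) and Gronwall's lemma give

$$\|\bar Z(t)\|_{-1}\le C'\int_0^t\|\bar u\|_0. \tag{6.2}$$

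Next,

$$\partial_t\bar u+\nu\mathcal L\bar u=-u\cdot\nabla\bar u-\bar u\cdot\nabla u'+\nu\mathcal V(\pi)\bar u+F,$$

where

$$F=\nu(\mathcal V(\pi')-\mathcal V(\pi))u'+(1+\kappa_2(\pi'))\operatorname{div}\sigma'-(1+\kappa_2(\pi))\operatorname{div}\sigma.$$

By (6.1), $\|F\|_{\mathcal B^{-2}_\infty}\le C'(1+\|u'\|_1)\|\bar Z\|_{-1}$, and the whole right side lies in $L^1(0,T;\mathcal B^{-2}_\infty)$. Thus

$$h(t)=\sup_j2^{j(d/2-2)}\big(\|\bar u_j\|_{L^\infty_tL^2}+\nu4^j\|\bar u_j\|_{L^1_tL^2}\big)$$

is finite. The heat estimate and (6.1) give

$$h(t)\le C\big(\nu^{-1/2}\|u\|_{\tilde L^2_t\mathcal B^0}+\|u'\|_{L^1_t\mathcal B^1}+\|\pi\|_{\tilde L^\infty_t\mathcal B^0}\big)h(t)+C'\int_0^t(1+\|u'\|_1)\|\bar Z\|_{-1},$$

with $C$ independent of $\nu$. For small $c_0$ and $t$, the first term on the right is absorbed.

Since $\bar u\in L^1(0,T;\mathcal B^{-1}\cap\mathcal B^1)$,

$$\int_0^t\|\bar u\|_0\le C'\sum_j\min(h(t),2^{-|j|})\le C'h(t)\log(e+1/h(t)).$$

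Together with (6.2), this yields

$$h(t)\le C'\int_0^t(1+\|u'\|_1)\,h\log(e+1/h).$$

Osgood's lemma gives $h=0$, and then $\bar Z=0$. Theorem 1 is proved. ∎

**Proof of Theorem 2(a).** The norm $X_0$ is largest at $\nu=0$, so all the solutions satisfy (2.7) with one common bound. The argument of Section 5.3 applies to any sequence of them with $\nu\to0$. Every limit point solves (2.6) with $\nu=0$ and lies in the class of Theorem 1. By uniqueness, the whole family converges. ∎

## 7. The Newtonian limit

We prove Theorem 2(b). We return to the original variables of (1.1), keeping $\pi=p(\rho)-p(1)$. Since $d\ge3$, estimates (2.1)–(2.3) are available at the index $-2$.

The Navier–Stokes data have size $O(X_0)$. So $(\pi^*,u^*)$ exists and satisfies (1.2), by Theorem 1 with $(\omega,\varepsilon,\tau_0)=(0,1,0)$.

Put

$$\Theta=\tau-2\omega\eta(\rho)\mathsf Du=-\varepsilon^2\big(\partial_t\tau+u\cdot\nabla\tau+g(\tau,\nabla u)\big).$$

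The momentum equation becomes

$$D_tu+\mathcal Lu+\nabla\pi=\Phi(\pi,u)+\rho^{-1}\operatorname{div}\Theta,\qquad\Phi(\pi,u)=\mathcal V(\pi)u-\kappa_2\nabla\pi .$$

The pair $(\pi^*,u^*)$ solves the same equation without $\Theta$.

**A corrector.** Let $\Sigma=\chi_0(\varepsilon D)$ and $z=\varepsilon^2\rho^{-1}\operatorname{div}\Sigma\tau$. Then $\rho^{-1}\operatorname{div}\Theta=-\partial_tz+F$, where

$$F=\rho^{-1}\operatorname{div}\Big((1-\Sigma)\Theta-\varepsilon^2\Sigma\big(u\cdot\nabla\tau+g(\tau,\nabla u)\big)\Big)+\varepsilon^2\partial_t(\rho^{-1})\operatorname{div}\Sigma\tau .$$

By (1.2), interpolation and the mass equation,

$$\|(\tau,\Theta)\|_{L^1\mathcal B^0}+\|(\pi,u,\varepsilon\tau)\|_{L^2\mathcal B^0}+\|\partial_t(\rho^{-1})\|_{L^2\mathcal B^{-1}}\lesssim X_0 .$$

We also have $\|(1-\Sigma)f\|_{-1}\lesssim\varepsilon\|f\|_0$ and $\|\Sigma f\|_1\lesssim\varepsilon^{-1}\|f\|_0$. Hence

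$$\|F\|_{L^1\mathcal B^{-2}}+\|z\|_{L^1(\mathcal B^{-1}\cap\mathcal B^0)}\lesssim\varepsilon X_0. \tag{7.1}$$

**The error equations.** Set $\bar\pi=\pi-\pi^*$ and $\bar u=u+z-u^*$. Then $\bar\pi(0)=0$ and

$$\|\bar u(0)\|_{-2}=\varepsilon^2\|\rho_0^{-1}\operatorname{div}(1-\Sigma)\tau_0\|_{-2}\lesssim\varepsilon X_0 .$$

The differences satisfy

$$(\partial_t+u^*\cdot\nabla)\bar\pi+\operatorname{div}\bar u=F_1,\qquad(\partial_t+u^*\cdot\nabla)\bar u+\mathcal L\bar u+\nabla\bar\pi=F_2,$$

where

$$
\begin{aligned}
F_1&=\operatorname{div}z-(u-u^*)\cdot\nabla\pi-\kappa_1(\pi)\operatorname{div}(u-u^*)-(\kappa_1(\pi)-\kappa_1(\pi^*))\operatorname{div}u^*,\\
F_2&=F+u^*\cdot\nabla z-(u-u^*)\cdot\nabla u+\Phi(\pi,u)-\Phi(\pi^*,u^*).
\end{aligned}
$$

For $s=-2,-1$, estimates (2.1) and (2.3) give

$$
\begin{aligned}
\|F_1\|_s&\lesssim\|z\|_{s+1}+X_0\|u-u^*\|_0+\|u^*\|_1\|\bar\pi\|_s,\\
\|F_2\|_{-2}&\lesssim\|F\|_{-2}+X_0\big(\|z\|_0+\|u-u^*\|_0\big)+\big(\|u^*\|_1+\|(\pi,\pi^*)\|_0\big)\|\bar\pi\|_{-1}.
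\end{aligned}\tag{7.2}
$$

**Conclusion.** On $[0,T]$ define

$$Y=\|\bar\pi\|_{L^\infty(\mathcal B^{-2}\cap\mathcal B^{-1})}+\|\bar\pi\|_{L^2\mathcal B^{-1}}+\|\bar u\|_{L^\infty\mathcal B^{-2}}+\|\bar u\|_{L^1\mathcal B^0}.$$

This is finite, because the equations give $\partial_t(\bar\pi,\bar u)\in L^1(0,T;\mathcal B^{-2})$.

Apply Proposition 4 to $(\bar\pi_j,\bar u_j,0)$ with $v=u^*$ and parameters $(\omega,\varepsilon)=(0,1)$. The wave zone is then empty. Multiply by $2^{j(d/2-1)}$ and sum over $j$. The $L^2$-in-time term of $Y$ is controlled by interpolation, since $(1+1/\lambda)\min(1,\lambda)\ge1$. The transport commutators contribute $O(X_0Y)$, by (2.2). With (7.1) and (7.2), we obtain

$$Y\le C\varepsilon X_0+CX_0Y.$$

For small $c_0$ it follows that $Y\lesssim\varepsilon X_0$, uniformly in $T$. Since $u-u^*=\bar u-z$, estimates (7.1) and (2.3) complete the proof. ∎
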